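\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb}

\def\h{\hspace*{5mm}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\def\qed{\hfill$\square$\par\medskip}
\def\proof{\noindent{\it Proof.\ \ \ }}
\def\eps{\varepsilon}
\def\sig{\mathrm{sig}}
\def\cl{\mathrm{cl}}

\title{The Pass Complexity of Weighted Fractional Matching\\ in Hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent We show that $\Theta(1/\eps)$ passes are necessary and sufficient for a randomized streaming algorithm to $(1-\eps)$-approximate the maximum weight of a fractional matching in a $3$-uniform hypergraph on $n$ vertices. This holds for every memory bound between $n^{1+\gamma}$ and $n^{2-\gamma}$ bits, where $\eps$ and $\gamma$ are arbitrarily small constants. For $k$-uniform hypergraphs the range extends to $n^{k-1-\gamma}$. The new part is the lower bound. It is unconditional, it covers the semi-streaming model, and it already applies to telling a large matching from a small vertex cover. The case of graphs remains open.
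\end{abstract}

\begin{center}{\small{\bf Keywords:} streaming algorithm, matching, hypergraph, lower bound, pointer chasing}\end{center}

\subsection*{1 Introduction}
\textbf{Matching.} Let $H=(V,E)$ be a $k$-uniform hypergraph on $n$ vertices, so that graphs are the case $k=2$. Each edge $e$ has a positive integer weight $w(e)\le n^{{\cal O}(1)}$. A \emph{matching} is a set of disjoint edges. A \emph{fractional matching} gives the edges nonnegative values $x_e$ that sum to at most $1$ at every vertex, and its weight is $\sum_e w(e)x_e$. We write $\nu^*(H)$ for the largest such weight.

By linear programming duality, $\nu^*(H)$ is also the least \emph{size} $\sum_v y_v$ of a \emph{cover}, that is, of a vector $y\ge0$ with $\sum_{v\in e}y_v\ge w(e)$ for all edges $e$. In a bipartite graph $\nu^*$ is the weight of a maximum weighted matching. The case $k=3$ arises from it when the edges have colors and each color has capacity one.

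\noindent\textbf{Streaming Model.} The edges are presented one by one in an arbitrary order, which is the same in every pass. We count the passes and the bits of memory, and we do not restrict the running time. A \emph{semi-streaming} algorithm \cite{FKMSZ} has ${\cal O}(n\cdot\mbox{polylog}\,n)$ bits. An algorithm \emph{$(1-\eps)$-approximates} $\nu^*$ if, with probability at least $2/3$, it outputs a number between $(1-\eps)\nu^*(H)$ and $\nu^*(H)$. Throughout, $k$, $\eps$, $\gamma$ and the number of passes are constants and $n$ tends to infinity.

\noindent\textbf{Matching in One Pass.} For weighted graphs, the semi-streaming algorithms of Feigenbaum et al.~\cite{FKMSZ}, McGregor \cite{McGregor} and Zelke \cite{Zelke} come within factors of $6$, $5.828$ and $5.585$ of the optimum. Paz and Schwartzman \cite{PS} reached $2+\eps$. Assadi, Jiang and Xiang \cite{AJX} recently excluded every constant below $2$. Coming close to the optimum therefore takes more passes, and the question is how many.

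\noindent\textbf{Matching in Several Passes.} For graphs, a semi-streaming algorithm can reach the ratio $1-\eps$ in ${\cal O}(1/\eps^2)$ passes without weights \cite{ALT,Chen} and in ${\cal O}(\eps^{-2}\log(1/\eps))$ passes with weights \cite{Chen}. Ahn and Guha \cite{AG} showed that ${\cal O}(1/(\gamma\eps))$ passes suffice with memory $n^{1+\gamma}$.

The lower bounds are exponentially smaller. Assadi and Sundaresan \cite{AS} proved that $\Omega(\log(1/\eps))$ passes are needed, assuming that certain dense Ruzsa--Szemer\'edi graphs exist. Liu, Naidu, Nguyen and Sundaresan \cite{LNNS} removed the assumption for algorithms that have to output the matching. Their memory bound is of the form $n^{1+o(1)}$. We know of no published bound that is polynomial in $1/\eps$, for graphs or for hypergraphs of any fixed uniformity.

\noindent\textbf{Our Contribution.} We determine the dependence on $\eps$ for every $k\ge3$. A randomized algorithm with $n^{k-1-\gamma}$ bits of memory needs at least $1/(24\eps)-1$ passes to $(1-\eps)$-approximate $\nu^*$, even without weights. A known sampling method achieves ${\cal O}(k/(\gamma\eps))$ passes with $n^{1+\gamma}$ bits. Hence that method is optimal, and raising the memory from $n^{1+\gamma}$ to $n^{k-1-\gamma}$ saves only a factor independent of $\eps$. Our lower bound does not extend to $k=2$.

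Section 2 recalls the sampling method. Section 3 proves the lower bound, and Section 4 explains why it stops short of graphs.

\subsection*{2 The Algorithm}
The algorithm in Figure \ref{Alg} is Clarkson's reweighting scheme \cite{Clarkson}, in essentially the form that Assadi \cite{Assadi} used for graphs. We claim no novelty for it and give the proof only to make the tight bound self-contained.

Put $\eps'=\eps/2$, $\lambda=\lceil n^{\gamma/2}\rceil$ and $T=\lceil(2k/\gamma+1)/\eps'\rceil$. A \emph{grid vector} is a vector $y\ge 0$ whose entries are multiples of $\eps'/n$ and exceed the largest possible weight by at most $1$. There are $G=2^{{\cal O}(n\log n)}$ grid vectors. We say that $y$ \emph{misses} $e$ if $\sum_{v\in e}y_v<w(e)$.

\begin{figure}[ht]
\fbox{\parbox{0.96\textwidth}{
{\bfseries Reweighting$(H,\eps,\gamma)$}\\[2mm]
1\h {\bfseries for} $t=1,\dots,T$\\
2\h\h let $c(e)$ be the number of vectors among $y^1,\dots,y^{t-1}$ that miss $e$\\
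3\h\h in one pass, draw $\lceil\lambda\ln(nG)\rceil$ edges independently,\\
\phantom{3}\h\h\h each with probability proportional to $\lambda^{c(e)}$\\
4\h\h $y^t:=$ a grid vector of least size that misses no drawn edge\\
5\h {\bfseries return} the largest size among $y^1,\dots,y^T$, minus $\eps'$
}}
\caption{\label{Alg}The algorithm Reweighting}
\end{figure}

\begin{theorem}\label{Upper}
The algorithm Reweighting $(1-\eps)$-approximates $\nu^*$ with ${\cal O}(k/(\gamma\eps))$ passes and at most $n^{1+\gamma}$ bits.
\end{theorem}
\proof We may assume $E\neq\emptyset$, so $\nu^*\ge1$. The number $c(e)$ is computed from the stored vectors when $e$ arrives. Line 3 is done by reservoir sampling and line 4 by enumeration. This gives the bounds on passes and memory.

Call $\lambda^{c(e)}$ the importance of $e$. If a grid vector misses at least a $1/\lambda$-fraction of the total importance, it misses no drawn edge with probability at most $1/(nG)$. So with probability at least $1-T/n$, no $y^t$ is such a vector. In that case the total importance at most doubles in each round, and in the end $\lambda^{c(e)}\le 2^Tn^k$ for every edge. For large $n$ this gives $c(e)\le 2k/\gamma+1\le\eps'T$.

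Thus the average of the $y^t$, divided by $1-\eps'$, is a cover. Some $y^t$ therefore has size at least $(1-\eps')\nu^*$, and the output is at least $(1-\eps)\nu^*$. Rounding up an optimal cover shows that every $y^t$ has size at most $\nu^*+\eps'$, so the output is at most $\nu^*$.\qed

\noindent The same rounding shows that the edges drawn in the best round contain a fractional matching whose weight is at least the output.

\subsection*{3 Number of Passes}
The following theorem is our main result. Its proof comes at the end of the section.

\begin{theorem}\label{Lower}
Let $k\ge3$ and $p\ge1$ be integers, let $\gamma>0$, and let $0<\eps<\frac1{24(p+1)}$. For all sufficiently large $n$, every randomized $p$-pass algorithm that $(1-\eps)$-approximates $\nu^*$ on unweighted $k$-partite $k$-uniform hypergraphs with $n$ vertices uses more than $n^{k-1-\gamma}$ bits.
\end{theorem}

\noindent We reduce from pointer chasing. Alice holds $f_A$ and Bob holds $f_B$, two functions from $\{1,\dots,D\}$ to itself. Let $z_0=1$, $z_1=f_A(z_0)$, $z_2=f_B(z_1)$, and so on. We use Yehudayoff's sharpening of a bound of Nisan and Wigderson \cite{NW}.

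\begin{theorem}[Yehudayoff \cite{Yehudayoff}]\label{PC}
A randomized protocol with $q$ messages, the first of them sent by Bob, that computes the parity of $z_q$ with error at most $1/3$ communicates $\Omega(D/q)-{\cal O}(q\log D)$ bits.
\end{theorem}

\noindent Pointer chasing has been turned into augmenting paths before, see Guruswami and Onak \cite{GO}. There the answer changes the optimum by one. To change it by a constant fraction, a single pointer has to control linearly many edges, while the number $D$ of pointers still has to exceed the memory.

We achieve this in three steps. Lemma \ref{Sig} lets a vertex recognize a pointer from a very short signature. This is where $k\ge3$ is used. Lemma \ref{Class} turns signatures into labels that only the right signature can change. Lemma \ref{Chain} uses these labels to run all steps of the chase on the same vertices, so that $r$ steps cost only a factor ${\cal O}(r)$ in $\eps$. We write $[m]=\{0,\dots,m-1\}$.

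\medskip
\noindent\textbf{Pointers and Signatures.} Let $d$ be a large integer and put
$$a=\lfloor d^{0.1}\rfloor,\qquad R=\lceil\ln^2d\rceil,\qquad M=Ra,\qquad Q=R(M+a).$$
Choose greedily a code ${\cal C}\subseteq[a]^d$ in which distinct words differ in more than $6d^{0.9}$ coordinates. Each chosen word excludes at most $2^da^{6d^{0.9}}$ words, so $|{\cal C}|=a^{(1-o(1))d}$. A \emph{pointer} is a tuple $I=(I^0,\dots,I^{k-2})\in{\cal C}^{k-1}$. The number of pointers is
\begin{equation}\label{D}
D=a^{(k-1-o(1))d}.
\end{equation}

A \emph{point} is a triple $u=(h,t,b)\in[R]^d\times[M+a]^d\times\{0,1\}^d$. The set $U$ of points has size $(2Q)^d=a^{(1+o(1))d}$. Coordinate $l$ of $u$ is \emph{parked} if $t_l\ge M$. The \emph{cell} of $u$ consists of $h$ and the set of parked coordinates. A cell is \emph{regular} if the number of parked coordinates is within $d^{0.6}$ of $d/(R+1)$ and at most $2d/R$ coordinates have $h_l=0$.

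Let $Z$ be the set of coordinates that are parked or have $h_l=0$. If the cell of $u$ is regular, the \emph{signature} $\sig(u,I)$ lists, for every $i$, the restriction of $I^i$ to $Z$ and the number $\|I^i\|_2^2$. In the other cells all pointers get the same signature. In a regular cell $|Z|\le4d/R$. Hence we can number the signatures of each cell by elements of one set $[K]$, where
\begin{equation}\label{K}
K=\left\lceil\big((da^2+1)\,a^{4d/R}\big)^{k-1}\right\rceil,\qquad \ln K={\cal O}(d/\ln d).
\end{equation}
Note that $\sig(u,I)$ depends on $u$ only through its cell.

Each pointer $I$ defines $k-1$ maps on $U$. The map $\varphi^0_I$ replaces $t_l$ by $(t_l-I^0_l)\bmod M$ in every unparked coordinate and changes nothing else. It is a permutation of $U$ that preserves cells.

The other maps hide which coordinates are parked. Let $\sigma$ be the involution of $[M+a]$ that exchanges $c$ and $c+M$ for all $c\in[a]$ and fixes the remaining numbers. Define $x(u)\in[Q]^d$ and the \emph{carry vector} $\kappa(u,I)\in\{0,1\}^d$ by
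$$x(u)_l=(M+a)h_l+\sigma^{b_l}(t_l),\qquad \kappa(u,I)_l=1\iff(t_l\bmod M)<I^0_l .$$
For $1\le i\le k-2$ put
$$\varphi^i_I(u)=\big((x(u)-I^i)\bmod Q,\;\; b\oplus\kappa(u,I)\big).$$
This is a bijection from $U$ onto $[Q]^d\times\{0,1\}^d$. Indeed, the first component determines $x(u)$, hence $h$ and $t\bmod M$, hence $\kappa(u,I)$. The second component then determines $b$, and with it $t$.

A point $u$ is \emph{typical} for a pointer $J$ if its cell is regular and
\begin{eqnarray}
\Big|\sum_{l\ \mathrm{unparked}}J^0_l\Big(\big((t_l-J^0_l)\bmod M\big)-\tfrac{M-1}2\Big)\Big|&\le&d^{0.9},\label{T0}\\
\Big|\sum_{l}J^i_l\Big(\big((x(u)_l-J^i_l)\bmod Q\big)-\tfrac{Q-1}2\Big)\Big|&\le&d^{0.9}\qquad(1\le i\le k-2).\label{Ti}
\end{eqnarray}

The use of equal norms in the next proof goes back to Behrend \cite{Behrend}, and its combination with concentration to Alon, Moitra and Sudakov \cite{AMS}. Carry vectors appear in the related protocols of Linial and Shraibman \cite{LS}. Here the carries are checked by counting parked coordinates.

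\begin{lemma}\label{Sig}
Let $I$ and $J$ be pointers.
\begin{itemize}
\item[a)] The fraction of points that are not typical for $J$ tends to $0$ as $d\to\infty$, uniformly in $J$.
\item[b)] Let $d$ be large and $u\in U$. For $0\le i\le k-2$ let $u^i$ be the point with $\varphi^i_J(u^i)=\varphi^i_I(u)$. If $u$ and all $u^i$ are typical for $J$ and $\sig(u,I)=\sig(u,J)$, then $I=J$.
\end{itemize}
\end{lemma}
\proof a) Let $u$ be uniformly random. Each coordinate is parked with probability $1/(R+1)$ and has $h_l=0$ with probability $1/R$, independently of the other coordinates. By Chebyshev's inequality the cell is regular with probability $1-o(1)$.

The vector $x(u)$ is uniform on $[Q]^d$. Given the cell, the unparked $t_l$ are independent and uniform on $[M]$. So each sum in (\ref{T0}) and (\ref{Ti}) has mean $0$ and variance at most $da^2Q^2=d^{1.4+o(1)}$. By Chebyshev's inequality it exceeds $d^{0.9}$ in absolute value with probability $o(1)$.

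b) The cell of $u$ is regular. For every $i$, the words $I^i$ and $J^i$ therefore agree on $Z$ and have the same norm. Consequently
\begin{equation}\label{Norm}
\|I^i-J^i\|_2^2=2\,\langle J^i,J^i-I^i\rangle .
\end{equation}
By the distance of $\cal C$, it suffices to bound this inner product by $3d^{0.9}$.

\medskip
\noindent{\it The words with $i\ge1$.} By the choice of $u^i$, the vectors $x(u^i)-J^i$ and $x(u)-I^i$ are congruent modulo $Q$. For every $l$ we have
$$\big((x(u)_l-I^i_l)\bmod Q\big)-\big((x(u)_l-J^i_l)\bmod Q\big)=J^i_l-I^i_l .$$
For $l\in Z$ both sides are zero. For $l\notin Z$ we have $x(u)_l\ge a$, so no reduction modulo $Q$ takes place. Subtracting the sums in (\ref{Ti}) for $u^i$ and for $u$ gives $\langle J^i,J^i-I^i\rangle\le2d^{0.9}$. Hence $I^i=J^i$.

\medskip
\noindent{\it The carries.} Since $k\ge3$, the point $u^1$ exists, and $I^1=J^1$ gives $x(u^1)=x(u)$. Therefore $\kappa(u^1,J)=\kappa(u,J)$. Comparing the second components of $\varphi^1_J(u^1)$ and $\varphi^1_I(u)$, we see that the $b$-vectors of $u^1$ and $u$ differ exactly on
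$$X=\{l:\kappa(u,I)_l\ne\kappa(u,J)_l\}.$$
Outside $X$ the two points agree. Let $l\in X$. Then $I^0_l\ne J^0_l$, so $l$ is unparked in $u$. One of the two carries is $1$, so $t_l<a$. The point $u^1$ has the same $x_l$ and the opposite $b_l$, so its entry is $\sigma(t_l)=t_l+M$, which is parked. Thus $u^1$ has exactly $|X|$ more parked coordinates than $u$. Both cells are regular, hence $|X|\le2d^{0.6}$.

\medskip
\noindent{\it The word with $i=0$.} The point $u^0$ has the same cell as $u$. In an unparked coordinate $l$, its entry minus $J^0_l$ is congruent to $t_l-I^0_l$ modulo $M$. Moreover
$$\big((t_l-I^0_l)\bmod M\big)-\big((t_l-J^0_l)\bmod M\big)=J^0_l-I^0_l+M\big(\kappa(u,I)_l-\kappa(u,J)_l\big).$$
In the parked coordinates $I^0$ and $J^0$ agree. Subtracting the sums in (\ref{T0}) for $u^0$ and for $u$ gives
$$\langle J^0,J^0-I^0\rangle\le2d^{0.9}+aM|X|\le2d^{0.9}+2Rd^{0.8}\le3d^{0.9}.$$
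Hence $I^0=J^0$ as well.\qed

\noindent\textbf{Classes.} The next lemma is a cyclic version of a construction of Fischer et al.~\cite{FLNRRS}, which Goel, Kapralov and Khanna \cite{GKK} brought into streaming. Its size is superpolynomial in $K$. We can afford this because we apply it to signatures and not to pointers.

\begin{lemma}\label{Class}
Let $C\ge2$ be an integer and $0<\delta<1$, both constant, and let $K\ge3$. There is an abelian group $\Gamma$ with $\ln|\Gamma|={\cal O}(\ln K\cdot\ln\ln K)$, and for each $s\in[K]$ there are an element $g_s\in\Gamma$, a map $\cl_s:\Gamma\to\mathbb{Z}_C$ and a set $B_s\subseteq\Gamma$ with $|B_s|\le\delta|\Gamma|$, such that for all $F\in\Gamma$ and $c\in[C]$:
\begin{itemize}
\item[a)] $\cl_s$ takes all values equally often,
\item[b)] $\cl_s(F+c\,g_s)=\cl_s(F)+c$,
\item[c)] $\cl_s(F+c\,g_{s'})=\cl_s(F)$ whenever $s'\ne s$ and $F\notin B_s$.
\end{itemize}
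\end{lemma}
\proof Let $\eta=\delta/(4C)$ and $m=\lceil4\eta^{-2}\ln K\rceil$. By Hoeffding's inequality, two random vectors in $\{\pm1\}^m$ have an inner product of absolute value above $\eta m$ with probability at most $2/K^2$. So there are $K$ vectors $g_s\in\{\pm1\}^m$ with $|\langle g_s,g_{s'}\rangle|\le\eta m$ for all $s\ne s'$.

Let $\Gamma=\mathbb{Z}_{Cm}^m$. Read $\langle F,g_s\rangle$ as a number in $[Cm]$ and put $\cl_s(F)=\lfloor\langle F,g_s\rangle/m\rfloor$. The map $F\mapsto\langle F,g_s\rangle$ is a surjective homomorphism, which gives a). Adding $c\,g_s$ increases it by $cm$, which gives b). Adding $c\,g_{s'}$ changes it by at most $C\eta m$. So c) holds if $B_s$ consists of those $F$ for which $\langle F,g_s\rangle\bmod m$ is within $C\eta m$ of $0$ or of $m-1$. These form a fraction of at most $2C\eta+2/m\le\delta$.\qed

\noindent\textbf{The Hypergraph.} Fix $r\ge2$ and put $C=2r$ and $\delta=1/(12(k+4)r^2)$. Take $d$ so large that Lemma \ref{Sig}b) applies and the fraction in Lemma \ref{Sig}a) is at most $\delta$. Take $\Gamma$ from Lemma \ref{Class}, with $K$ as in (\ref{K}), so that $|\Gamma|=e^{{\cal O}(d)}$.

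Identify the pointers with $1,\dots,D$. Let $\pi_1,\dots,\pi_{r-1}$ be functions from pointers to pointers, and put $J_1=1$ and $J_{j+1}=\pi_j(J_j)$. We first define a directed graph and then turn it into a hypergraph.

A \emph{node} is a tuple $v=(u,F_1,\dots,F_r)\in U\times\Gamma^r$. The number of nodes is
\begin{equation}\label{N}
N=a^{(1+o(1))d}.
\end{equation}
For a pointer $I$ write $c_j(v,I)=\cl_{\sig(u,I)}(F_j)$. The elements of $\mathbb{Z}_C$ other than $0$ and $1$ are called \emph{neutral}. Differences of classes are read as numbers in $[C]$.

Every arc has a \emph{level} $j$ and a pointer $I$. Its head is obtained from its tail $v$ by replacing $u$ with $\varphi^0_I(u)$ and changing at most two of the components $F_1,\dots,F_r$:
\begin{itemize}
\item {\it Level $j<r$.} Let $I$ be any pointer, and let $c=c_j(v,I)$ and $c'=c_{j+1}(v,\pi_j(I))$. The arc exists if $c=0$ and $c'$ is neutral, or if $c$ is neutral and $c'=1$. It adds $(c'-c)\,g_{\sig(u,I)}$ to $F_j$ and $(c-c')\,g_{\sig(u,\pi_j(I))}$ to $F_{j+1}$. In other words, it exchanges the two classes.
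\item {\it Level $r$.} The arc exists if $I$ is odd and $c_r(v,I)=0$. It adds $g_{\sig(u,I)}$ to $F_r$.
\end{itemize}
The \emph{labels} of $v$ are $\ell_j(v)=c_j(v,J_j)$ for $j=1,\dots,r$. Arcs preserve cells, so an arc of level $j$ can change only the labels $\ell_j$ and $\ell_{j+1}$. A node is a \emph{source} if $\ell_1=0$, a \emph{sink} if $\ell_1=1$, and \emph{inner} otherwise. There are $N'=(1-1/r)N$ inner nodes.

The hypergraph $H$ has $k$ parts. One part contains a vertex $v^{\rm out}$ for each node $v$ that is not a sink. A second part contains a vertex $v^{\rm in}$ for each node $v$ that is not a source. The remaining parts, numbered $i=1,\dots,k-2$, consist of \emph{colors}. There are two kinds of edges.
\begin{itemize}
\item Each inner node $v$ gives an edge made of $v^{\rm out}$, $v^{\rm in}$ and $k-2$ colors, one from each color part, that occur in no other edge.
\item Each arc from $v=(u,F_1,\dots,F_r)$ to $v'$ gives an edge, provided that $v^{\rm out}$ and $v'^{\rm \,in}$ exist. If the arc has level $j$ and pointer $I$, the edge consists of these two vertices and of the color $(j,\varphi^i_I(u),F_1,\dots,F_r)$ in part $i$, for each $i$.
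\end{itemize}
An edge that arises several times is listed once. Different levels give different edges. The vertex set is fixed and has size at most $k(r+1)N$. The edges of a level $j<r$ are determined by $\pi_j$, and all other edges are fixed.

\begin{lemma}\label{Chain}
\begin{itemize}
\item[a)] If $J_r$ is odd, $H$ has a matching of size at least $N'+\frac N{6r}$.
\item[b)] If $J_r$ is even, $H$ has a vertex cover of size at most $N'+\frac N{12r}$.
\end{itemize}
\end{lemma}
\proof a) Consider a source whose labels $\ell_2,\dots,\ell_r$ are all neutral. By Lemma \ref{Class}a) the number of such sources is
$$f=\frac N{2r}\Big(1-\frac1r\Big)^{r-1}\ge\frac N{6r}.$$
From this source follow the arcs of levels $1,2,\dots,r-1,r,r-1,\dots,1$, always using the pointer $J_j$ on level $j$. By Lemma \ref{Class}b), the first $r-1$ arcs move the label $0$ from position $1$ to position $r$. The arc of level $r$ exists because $J_r$ is odd, and it turns the $0$ into a $1$. The last $r-1$ arcs move the $1$ back to position $1$. We obtain a path from the source through inner nodes to a sink.

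These $f$ paths are node-disjoint. Each of their nodes has exactly one label that is not neutral, and its value and position tell which step of the path we are at. Each step is injective, since $\varphi^0_{J_j}$ is a permutation and the cell and labels of the head determine what was added to the $F$'s.

The arcs of these paths also have distinct colors. Two of them with a common color have the same level $j$, hence the same pointer $J_j$. Since $\varphi^i_{J_j}$ is injective, they have the same tail and so coincide.

Take the edges of all arcs on the paths, and the edges of all inner nodes that lie on no path. They form a matching. Each path has one more arc than inner nodes, so the size of the matching is $N'+f$.

\medskip
b) Call a node \emph{left} if it has a label that is not neutral and the first such label is $0$. All sources are left and no sink is left. Let $A_j$ be the set of points that are not typical for $J_j$. Call a node $(u,F_1,\dots,F_r)$ \emph{bad} if for some $j$
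$$u\in A_j\quad\mbox{or}\quad u\in\varphi^0_{J_j}(A_j)\quad\mbox{or}\quad F_j\in B_{\sig(u,J_j)} .$$
There are at most $3\delta rN$ bad nodes. Our cover consists of
\begin{itemize}
\item[i)] $v^{\rm in}$ for each inner node that is left, and $v^{\rm out}$ for each other inner node,
\item[ii)] all vertices $v^{\rm in}$ and $v^{\rm out}$ of bad nodes,
\item[iii)] in each part $i$, all colors $(j,\varphi^i_{J_j}(u),F_1,\dots,F_r)$ with $1\le j\le r$ and $u\in A_j$.
\end{itemize}
Its size is at most $N'+6\delta rN+(k-2)\delta rN=N'+N/(12r)$.

The vertices in i) cover the edges of the inner nodes. They also cover the edge of every arc whose tail is not left or whose head is left. Now consider an arc from a left node $v=(u,F_1,\dots,F_r)$ to $v'$, with level $j$ and pointer $I$, whose edge avoids ii) and iii). We show that $v'$ is left.

\medskip
\noindent{\it The arc has the pointer $I=J_j$.} Since $J_r$ is even, $j<r$. The arc exchanges two neighboring labels, one of which is neutral. The sequence of labels that are not neutral stays the same, so $v'$ is left.

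\medskip
\noindent{\it The arc has a pointer $I\ne J_j$.} We apply Lemma \ref{Sig}b) with $J=J_j$. The point $u$ is typical because $v$ is not bad. The point $u^0$ is typical because $v'$ is not bad. The points $u^i$ with $i\ge1$ are typical because the colors of the edge are not in iii). Hence $\sig(u,I)\ne\sig(u,J_j)$. As $v$ is not bad, Lemma \ref{Class}c) shows that $\ell_j$ does not change. If $j=r$, no label changes.

Let $j<r$. If $\sig(u,\pi_j(I))\ne\sig(u,J_{j+1})$, then $\ell_{j+1}$ does not change either, again by Lemma \ref{Class}c). Otherwise $\ell_{j+1}$ is the class $c'$ in the definition of the arc. It then changes from neutral to $0$ or from $1$ to neutral. A left node remains left under both changes.\qed

\noindent It remains to combine Lemma \ref{Chain} with the bound for pointer chasing.

\medskip
\noindent{\it Proof of Theorem \ref{Lower}: } Let $r=2p+2$. Choose the largest $d$ with $k(r+1)N\le n$ and pad $H$ to $n$ vertices with isolated ones. By (\ref{N}) we have $\ln N=(0.1+o(1))\,d\ln d$, so $N=n^{1-o(1)}$. By (\ref{D}), $D=n^{k-1-o(1)}$.

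Given $f_A$ and $f_B$, let $\pi_j=f_A$ for odd $j$ and $\pi_j=f_B$ for even $j$. Then $J_r=z_q$ with $q=2p+1$. Put $\mu=N'+N/(6r)$, so $\mu\le N$. By Lemma \ref{Chain}, $\nu^*(H)\ge\mu$ if $z_q$ is odd. If $z_q$ is even, then
$$\nu^*(H)\le\mu-\frac N{12r}\le\Big(1-\frac1{24(p+1)}\Big)\mu<(1-\eps)\mu .$$
Thus a $(1-\eps)$-approximation reveals the parity of $z_q$.

The stream starts with the fixed edges and the odd levels, which Alice knows. It ends with the even levels below $r$, which Bob knows. The two players simulate $p$ passes of an algorithm with $S$ bits by handing over its memory $2p-1$ times, and then Bob announces the answer. With an empty opening message from Bob this is a protocol with $q$ messages and at most $2pS+1$ bits. Since $q$ is constant, Theorem \ref{PC} gives $S=\Omega(D)=n^{k-1-o(1)}$.\qed

\noindent Together with Theorem \ref{Upper} this yields the tight bound.

\begin{corollary}
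Fix $k\ge3$ and $0<\gamma\le1/2$. For every memory bound between $n^{1+\gamma}$ and $n^{k-1-\gamma}$ bits and every sufficiently small constant $\eps>0$, the number of passes needed to $(1-\eps)$-approximate $\nu^*$ on $k$-uniform hypergraphs is $\Theta(1/\eps)$, with or without weights. The constants depend only on $k$ and $\gamma$.
\end{corollary}

\noindent The matching and the cover in Lemma \ref{Chain} are integral. Hence $\Theta(1/\eps)$ is also the number of passes needed to distinguish hypergraphs with a matching of size at least $\mu$ from those with a vertex cover of size less than $(1-\eps)\mu$.

\subsection*{4 Conclusion}
As soon as an edge uses three vertices, approximating the maximum weight of a fractional matching within $1-\eps$ takes $\Theta(1/\eps)$ passes over a polynomial range of memory. Iterated sampling is optimal there, and weights cost nothing extra. For semi-streaming memory we obtain the lower bound $\Omega(1/\eps)$, but no matching upper bound.

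We have not settled the corresponding question for graphs, and two steps of the proof fail for $k=2$. The carries in Lemma \ref{Sig} are checked by a third vertex. Moreover, every pointer controls linearly many edges of its own, so a graph has room for only ${\cal O}(n)$ pointers, and a table of that size fits into semi-streaming memory. A linear lower bound for graphs would need another way of hiding the table from the algorithm.

\begin{thebibliography}{99}\small
\bibitem{AG} K. J. Ahn, S. Guha. Access to data and number of iterations: dual primal algorithms for maximum matching under resource constraints. ACM Trans. Parallel Comput. 4, 2018.
\bibitem{AMS} N. Alon, A. Moitra, B. Sudakov. Nearly complete graphs decomposable into large induced matchings and their applications. STOC 2012.
\bibitem{Assadi} S. Assadi. A simple $(1-\eps)$-approximation semi-streaming algorithm for maximum (weighted) matching. SOSA 2024.
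\bibitem{AJX} S. Assadi, M. Jiang, M. Xiang. Semi-streaming matching in a single pass II: greedy is optimal. arXiv:2607.14656, 2026.
\bibitem{ALT} S. Assadi, S. C. Liu, R. E. Tarjan. An auction algorithm for bipartite matching in streaming and massively parallel computation models. SOSA 2021.
\bibitem{AS} S. Assadi, J. Sundaresan. Hidden permutations to the rescue: multi-pass semi-streaming lower bounds for approximate matchings. FOCS 2023, arXiv:2310.05728.
\bibitem{Behrend} F. A. Behrend. On sets of integers which contain no three terms in arithmetical progression. Proc. Nat. Acad. Sci. USA 32, 1946.
\bibitem{Chen} J. Chen. Faster semi-streaming and dynamic approximate maximum weight matchings in general graphs: a unified framework. arXiv:2611.02105, 2026.
\bibitem{Clarkson} K. L. Clarkson. Las Vegas algorithms for linear and integer programming when the dimension is small. J. ACM 42, 1995.
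\bibitem{FKMSZ} J. Feigenbaum, S. Kannan, A. McGregor, S. Suri, J. Zhang. On graph problems in a semi-streaming model. Theoret. Comput. Sci. 348, 2005.
\bibitem{FLNRRS} E. Fischer, E. Lehman, I. Newman, S. Raskhodnikova, R. Rubinfeld, A. Samorodnitsky. Monotonicity testing over general poset domains. STOC 2002.
\bibitem{GKK} A. Goel, M. Kapralov, S. Khanna. On the communication and streaming complexity of maximum bipartite matching. SODA 2012.
\bibitem{GO} V. Guruswami, K. Onak. Superlinear lower bounds for multipass graph processing. CCC 2013.
\bibitem{LS} N. Linial, A. Shraibman. An improved protocol for the Exactly-$N$ problem. CCC 2021.
\bibitem{LNNS} Y. P. Liu, K. Naidu, H.-A. Nguyen, J. Sundaresan. An unconditional space-approximation lower bound for semi-streaming matching. arXiv:2610.36577, 2026.
\bibitem{McGregor} A. McGregor. Finding graph matchings in data streams. APPROX-RANDOM 2005.
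\bibitem{NW} N. Nisan, A. Wigderson. Rounds in communication complexity revisited. SIAM J. Comput. 22, 1993.
\bibitem{PS} A. Paz, G. Schwartzman. A $(2+\eps)$-approximation for maximum weight matching in the semi-streaming model. SODA 2017.
\bibitem{Yehudayoff} A. Yehudayoff. Pointer chasing via triangular discrimination. Combin. Probab. Comput. 29, 2020.
\bibitem{Zelke} M. Zelke. Weighted matching in the semi-streaming model. STACS 2008.
\end{thebibliography}

\end{document}
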